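\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hb}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathscr H}
\newcommand{\pr}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\pit}{\mathit\Pi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{kohn}{Kohn's theorem}

\begin{document}

\title[Szeg\"o kernel asymptotics on CR manifolds]{A short proof of the Szeg\"o kernel asymptotics and the Morse inequalities on CR manifolds}
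\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Hermitian CR line bundle over a compact CR manifold satisfying condition $Y(q)$. We give a short proof of the theorems of Hsiao and Marinescu on $(0,q)$-forms with values in $L^k$: the upper bound for the Szeg\"o kernel, the asymptotics of the spectral function, and the weak and strong Morse inequalities. We integrate eigenforms against an explicit kernel, given by Mehler's formula, and absorb the error into the quantity being estimated. The proof needs no subelliptic estimate uniform in $k$, no extraction of subsequences and no $L^2$ theory on the Heisenberg group. It also gives uniformity in the point and a power saving in the remainders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

This paper gives a short proof of the Szeg\"o kernel bound of Hsiao and Marinescu \cite{HM12} and of their Morse inequalities for the $\db_b$-complex.

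On complex manifolds the inequalities are due to Demailly \cite{De85}. Bismut \cite{Bi87} derived them from the heat equation, and Demailly \cite{De91} and Bouche \cite{Bo90} treated the relevant heat kernel by classical analysis. Berman \cite{Be04} proved local versions by rescaling Bergman kernels. In the CR setting, Getzler \cite{Ge89} found the large $k$ limit of the heat trace on strictly pseudoconvex manifolds. The Morse inequalities under condition $Y(q)$ were established in \cite{HM12}, and Hsiao and Zhu \cite{HZ23} gave a second proof, based on the heat kernel. The scaling method of these two papers has recently been developed further in \cite{HHS25,HMZ26,HY26}.

Both proofs rescale an unknown object on the manifold, a harmonic form in \cite{HM12} and the heat kernel in \cite{HZ23}, and pass to a limit on the Heisenberg group. The existence of the limit rests on Kohn's higher order subelliptic estimates with constants independent of $k$, for which one has to go through their proof. The limit must then be analysed as a solution of the model equation. In \cite{HM12} this involves a Fourier decomposition of arbitrary $L^2$ harmonic forms and the Bergman kernels of a family of quadratic weights, and the lower bound for the spectral function needs a further construction.

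We go the other way and move one explicit kernel from the Heisenberg group to the manifold. All derivatives then fall on this kernel, and the steps just listed are no longer needed. The idea is that of E.~E.~Levi's parametrix method. For a single Kohn Laplacian and small time, heat parametrices were constructed by Stanton--Tartakoff \cite{ST84}, using successive approximations, and by Beals--Greiner--Stanton \cite{BGS84}, using a pseudodifferential calculus. The observation made here is that the first approximation alone, combined with an absorption argument on finite sums of eigenforms, gives all the required estimates uniformly in $k$.

The model kernel is not new. It comes from Mehler's formula, as in Gaveau \cite{Ga77} and Hulanicki \cite{Hu76}, and the version with a line bundle appears in \cite{HZ23}. In letting the rescaled time grow like a small power of $k$ we follow Bouche \cite{Bo90}.

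\subsection{Terminology}
The setting is that of \cite{HM12}. Throughout, $(X,T^{1,0}X)$ is a compact, connected, orientable CR manifold of dimension $2n-1$, $n\geqslant2$, and $m:=n-1$ is the rank of $T^{1,0}X$. We equip $\C TX$ with a Hermitian metric which is real on real vectors and makes $T^{1,0}X$ and $T^{0,1}X$ orthogonal. Its volume form is $dv_X$. Let $\omega_0$ be a real $1$-form of length one which annihilates $T^{1,0}X\oplus T^{0,1}X$. With the convention $d\alpha(U,V)=U\alpha(V)-V\alpha(U)-\alpha([U,V])$, the \emph{Levi form} is
\begin{equation}\label{e-levi}
\cL_x(U,\ol V)=\tfrac i2\,d\omega_0(U,\ol V),\qquad U,V\in T^{1,0}_xX.
\end{equation}
\emph{Condition $Y(q)$} means that, at every point, $\cL_x$ has at least $\max(q+1,n-q)$ non-zero eigenvalues of one sign, or at least $\min(q+1,n-q)$ non-zero eigenvalues of each sign.

\subsection{CR line bundles and the Kohn Laplacian}
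Let $L$ be a Hermitian line bundle over $X$ with CR transition functions. A local CR frame $\mathbf s$ has a weight $\phi$, given by $|\mathbf s|^2=e^{-\phi}$. Put
\begin{equation}\label{e-M}
\gamma=\tfrac12(\db_b\phi-\pr_b\phi),\qquad M^\phi_x(U,\ol V)=d\gamma(U,\ol V),\quad U,V\in T^{1,0}_xX.
\end{equation}
The $1$-form $\gamma$ is purely imaginary, so $M^\phi_x$ is Hermitian. Let $\R_{\phi(x),q}$ be the set of $s\in\R$ for which $M^\phi_x+s\cL_x$ has $q$ negative and $m-q$ positive eigenvalues, and set
\begin{equation}\label{e-I}
I^q(x)=\frac1{2(2\pi)^n}\int_{\R_{\phi(x),q}}\big|\det(M^\phi_x+s\cL_x)\big|\,ds.
\end{equation}
It will come out of the proof that, under $Y(q)$, this is a continuous function on $X$ which does not depend on the frame.

On $L^k$-valued forms we have the operator $\db_{b,k}(f\otimes\mathbf s^k)=\db_bf\otimes\mathbf s^k$, with cohomology $H^\bullet_b(X,L^k)$. The Kohn Laplacian on $(0,q)$-forms is $\Box^{(q)}_{b,k}=\db_{b,k}\db^{\,*}_{b,k}+\db^{\,*}_{b,k}\db_{b,k}$. We write $(\cdot\,|\,\cdot)$ for the $L^2$ product and $\|\cdot\|_a$, $a=1,2,\infty$, for the Lebesgue norms. We quote only the following result on $\Box^{(q)}_{b,k}$; see \cite[7.6--7.8]{Ko65}, \cite[5.4.11--12]{FK72} or \cite[\S8.4]{CS01}. It concerns one value of $k$ at a time, and it is already needed to formulate the theorems.

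\begin{kohn}
Suppose that $Y(q)$ holds, and fix $k$. The space of $L^2$ $(0,q)$-forms with values in $L^k$ has an orthonormal basis $u_1,u_2,\ldots$ of smooth eigenforms of $\Box^{(q)}_{b,k}$, with eigenvalues $0\leqslant\lambda_1\leqslant\lambda_2\leqslant\cdots\to\infty$. Moreover, $H^q_b(X,L^k)\cong\Ker\Box^{(q)}_{b,k}$.
\end{kohn}

Let $\cH^q_{b,\leqslant\lambda}(X,L^k)$ be the span of the $u_j$ with $\lambda_j\leqslant\lambda$. The \emph{spectral function}, the \emph{Szeg\"o kernel function} and the \emph{heat kernel function} are, respectively,
\[
\pit^{(q)}_{k,\leqslant\lambda}(x)=\sum_{\lambda_j\leqslant\lambda}|u_j(x)|^2,\qquad
\pit^{(q)}_k=\pit^{(q)}_{k,\leqslant0},\qquad
K^{(q)}_k(t,x)=\sum_{j}e^{-t\lambda_j}|u_j(x)|^2\in[0,\infty].
\]

\subsection{The results}
Theorems \ref{t-1}--\ref{t-3} are Theorems 1.4--1.8 of \cite{HM12}, with uniformity in $x$ and remainder estimates added. The first is the main theorem of that paper.

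\begin{thm}\label{t-1}
If $Y(q)$ holds, then $\sup\{k^{-n}\pit^{(q)}_k(x):k\in\N,\ x\in X\}<\infty$ and
\[
\limsup_{k\to\infty}k^{-n}\pit^{(q)}_k(x)\leqslant I^q(x)\qquad\text{for every }x\in X.
\]
More precisely, $k^{-n}\pit^{(q)}_k\leqslant I^q+Ck^{-\eps}$ on $X$ for some $C,\eps>0$ and all $k$.
\end{thm}

The bound is attained once small eigenvalues are included.

\begin{thm}\label{t-2}
Suppose that $Y(q)$ holds. There is $\eps>0$ such that, for every sequence $\nu_k>0$ tending to $0$, the functions $k^{-n}\pit^{(q)}_{k,\leqslant k\nu_k}$ are bounded on $X$ uniformly in $k$, and converge uniformly to $I^q$ if in addition $k^{-\eps}/\nu_k\to0$. In the latter case
\[
\dim\cH^q_{b,\leqslant k\nu_k}(X,L^k)=k^n\int_XI^q\,dv_X+o(k^n).
\]
\end{thm}

\begin{thm}\label{t-3}
There is $\eps'>0$ for which the following holds as $k\to\infty$. Under $Y(q)$,
\begin{equation}\label{e-weak}
\dim H^q_b(X,L^k)\leqslant k^n\int_XI^q\,dv_X+O(k^{n-\eps'}).
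\end{equation}
If $\mathcal J$ is one of the sets $\{0,\ldots,q\}$, $\{q,\ldots,n-1\}$, and $Y(j)$ holds for all $j\in\mathcal J$, then
\begin{equation}\label{e-strong}
\sum_{j\in\mathcal J}(-1)^{q-j}\dim H^j_b(X,L^k)\leqslant k^n\sum_{j\in\mathcal J}(-1)^{q-j}\int_XI^j\,dv_X+O(k^{n-\eps'}).
\end{equation}
\end{thm}

All three theorems follow from one estimate.

\begin{thm}\label{t-heat}
If $Y(q)$ holds, then $I^q$ is bounded, and there are $C,\eps,k_0>0$ such that
\[
\Big|k^{-n}K^{(q)}_k\Big(\frac\kappa k,x\Big)-I^q(x)\Big|\leqslant\frac C\kappa
\qquad\text{for }x\in X,\ k\geqslant k_0,\ 1\leqslant\kappa\leqslant k^\eps.
\]
\end{thm}

\subsection{Outline of the proof of Theorem \ref{t-1}}
Given $p\in X$ and a unit vector $v$ in the fibre at $p$, we write down forms $h_t$ which tend to the Dirac mass $v\delta_p$ as $t\to0$. For $t\leqslant1/k$ they satisfy $\|h_t\|_2\leqslant Ct^{-n/2}$, and $r_t=(\pr_t+\Box^{(q)}_{b,k})h_t$ satisfies $\|r_t\|_1\leqslant Ct^{-1/2}$. A harmonic form $u$ then obeys the mean value formula
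\[
\langle u(p),v\rangle=(u\,|\,h_t)-\int_0^t(u\,|\,r_\sigma)\,d\sigma.
\]
Taking $t=1/k$ and the supremum over $p$ and $v$, we get
\[
\|u\|_\infty\leqslant Ck^{n/2}\|u\|_2+2Ck^{-1/2}\|u\|_\infty.
\]
For large $k$ the last term is absorbed by the left side, and this is the uniform bound. Applied to finite sums of eigenforms, the same argument shows that $h_t$ is close in $L^2$ to the heat kernel. The sharp constant appears when $t=\kappa/k$ with $\kappa$ large.

The model kernel is studied in \S\ref{s-model}. In \S\ref{s-heat} we construct $h_t$ and prove Theorem \ref{t-heat}. In \S\ref{s-morse} we deduce Theorems \ref{t-1}--\ref{t-3}.

\section{The model kernel on the Heisenberg group}\label{s-model}

In this section $(M,\cL)$ ranges over a compact set of pairs of Hermitian $m\times m$ matrices in which every $\cL$ satisfies $Y(q)$. All constants are uniform on this set. We define $I^q$ by \eqref{e-I}, with $(M,\cL)$ in place of $(M^\phi_x,\cL_x)$. The forms $d\ol z_J$ on $\C^m$ are taken to be orthonormal, adjoints are formal adjoints for Lebesgue measure, matrices carry the operator norm, and $a^\pm=\max(\pm a,0)$.

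\subsection{Mehler's formula}
For a Hermitian matrix $A$ put $W_j=\pr_{\ol z_j}+\frac12(Az)_j$. Since $[W_j,W_l^*]=A_{jl}$, the Laplacian of the operator $\sum_jd\ol z_j\wedge W_j$ on $(0,q)$-forms is
\[
\Box_A=\sum_jW_j^*W_j+\widehat A,\qquad\widehat A=\sum_{j,l}A_{jl}\,d\ol z_j\wedge(d\ol z_l\wedge)^*.
\]
Define
\[
\tau(a)=\frac a{1-e^{-a}},\qquad b(a)=\frac a2\coth\frac a2,\qquad
G(A,z)=\det\tau(A)\;e^{-\langle b(A)z,z\rangle}\,e^{-\widehat A},
\]
where $\tau(0)=b(0)=1$. Thus $G(A,z)$ is an endomorphism of the span of the $d\ol z_J$, $|J|=q$.

\begin{lem}[Mehler]\label{l-mehler}
For $t>0$ we have $(\pr_t+\Box_A)\big[t^{-m}G(tA,z/\sqrt t)\big]=0$.
\end{lem}

\begin{proof}
The factor $e^{-t\widehat A}$ accounts for the term $\widehat A$. In the remaining scalar equation we diagonalize $A$ by a unitary change of $z$, and the variables separate. In one variable, with $A=a$,
\[
W^*We^{-\beta|z|^2}=\Big(\beta-\frac a2+\Big(\frac{a^2}4-\beta^2\Big)|z|^2\Big)e^{-\beta|z|^2}.
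\]
So $c(t)e^{-\beta(t)|z|^2}$ is a solution if $\beta'=a^2/4-\beta^2$ and $c'/c=a/2-\beta$. Both equations hold for $\beta=b(ta)/t$ and $c=\tau(ta)/t$.
\end{proof}

Let $a_1\leqslant\cdots\leqslant a_m$ be the eigenvalues of $A$. Those of $\widehat A$ are the sums $\sum_{j\in J}a_j$ with $|J|=q$. Since $\tau(-a)=e^{-a}\tau(a)$, the eigenvalues of $G(A,0)$ are
\begin{equation}\label{e-eig}
\prod_{j\in J}\tau(-a_j)\prod_{j\notin J}\tau(a_j),\qquad|J|=q.
\end{equation}
The identity $\tau(a)=a^++|a|/(e^{|a|}-1)$ gives $a^+\leqslant\tau(a)\leqslant a^++1$, and hence $\tau(a)\leqslant(1+|a|)e^{-a^-}$. As $b\geqslant1$, we obtain
\begin{equation}\label{e-G}
|G(A,z)|\leqslant(1+|A|)^me^{-\delta(A)-|z|^2},\qquad
\delta(A):=\min_{|J|=q}\Big(\sum_{j\in J}a_j^++\sum_{j\notin J}a_j^-\Big).
\end{equation}

Condition $Y(q)$ enters at this point. If $\delta(A)=0$, then $A$ has at most $q$ negative and at most $n-1-q$ positive eigenvalues, so neither $A$ nor $-A$ satisfies $Y(q)$. Hence $\delta(\pm\cL)>0$. The function $\delta$ is positively homogeneous, and $|\delta(A)-\delta(A')|\leqslant m|A-A'|$ by the min-max principle. By compactness there is $c>0$ such that
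\begin{equation}\label{e-Y}
\delta(\kappa M+s\cL)\geqslant c|s|-m\kappa|M|,\qquad s\in\R,\ \kappa\geqslant0.
\end{equation}

\subsection{The kernel $\Gamma_\kappa$}
On $\Hb=\C^m\times\R$, with coordinates $y=(z,\theta)$, consider
\[
\db_{\Hb,k}=\sum_jd\ol z_j\wedge\Big(\pr_{\ol z_j}+i(\cL z)_j\pr_\theta+\frac k2(Mz)_j\Big),\qquad k\in[0,\infty),
\]
and its Laplacian $\Box_{\Hb,k}$ on $(0,q)$-forms. The dilation $F_t(z,\theta)=(\sqrt t\,z,t\theta)$ has Jacobian $t^n$. Put
\[
\Gamma_\kappa(z,\theta)=\frac1{2(2\pi)^n}\int_\R e^{-is\theta/2}\,G(\kappa M+s\cL,z)\,ds,\qquad
g_t=t^{-n}\,\Gamma_{kt}\circ F_t^{-1}.
\]

\begin{prop}\label{p-model}
\begin{enumerate}
\item[(a)] Each Schwartz seminorm of $\Gamma_\kappa$ is bounded by a polynomial in $\kappa\geqslant0$.
\item[(b)] We have $(\pr_t+\Box_{\Hb,k})g_t=0$ for $t>0$, and $2^m\int_\Hb\Gamma_\kappa\,dy\to\Id$ as $\kappa\to0$.
\item[(c)] We have $I^q\leqslant C$, and $|\kappa^{-n}\Tr\Gamma_\kappa(0)-I^q|\leqslant C/\kappa$ for $\kappa\geqslant1$.
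\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $A=\kappa M+s\cL$. The partial Fourier transform is continuous on the Schwartz space, so it suffices to prove the claim for the function $(z,s)\mapsto G(A,z)$. Write $G=e^\Psi$, with the Hermitian matrix
\[
\Psi=\big(\Tr\log\tau(A)-\langle b(A)z,z\rangle\big)\Id-\widehat A.
\]
The functions $f=\log\tau$ and $f=b$ are holomorphic for $|\operatorname{Im}w|<2\pi$, and they are $O(1+|w|)$ for $|\operatorname{Im}w|\leqslant1$. In Cauchy's formula $f(A)=\frac1{2\pi i}\oint f(w)(w-A)^{-1}dw$ take the contour at distance $1$ from the segment $[-|A|,|A|]$, on which $|(w-A)^{-1}|\leqslant1$. Differentiating with the contour held fixed gives $|\pr_s^jf(A)|\leqslant C_j(1+|A|)^2$. So each derivative of $\Psi$ in $(z,s)$ is $O((1+|A|+|z|)^4)$.

Now iterate the formula $\pr e^\Psi=\int_0^1e^{r\Psi}(\pr\Psi)e^{(1-r)\Psi}dr$, and note that $|e^{r\Psi}|=|G|^r$ for $r\geqslant0$. Together with \eqref{e-G} this gives
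\[
|\pr^\alpha_{z,\ol z,s}G|\leqslant C_\alpha(1+|A|+|z|)^{4|\alpha|}\,|G|
\leqslant C_\alpha(1+|A|+|z|)^{4|\alpha|+m}\,e^{-\delta(A)-|z|^2}.
\]
By \eqref{e-Y} we have $|s|+|A|\leqslant C(\kappa+\delta(A))$, and the claim follows.

(b) The substitution $s\mapsto ts$ gives
\[
g_t(z,\theta)=\frac1{2(2\pi)^n}\int_\R e^{-is\theta/2}\,t^{-m}G\big(t(kM+s\cL),z/\sqrt t\big)\,ds.
\]
On forms $e^{-is\theta/2}f(z)$ the operator $i\pr_\theta$ acts as $s/2$, so $\Box_{\Hb,k}$ acts as $\Box_{kM+s\cL}$. By Lemma \ref{l-mehler} the integrand solves the heat equation. In particular its $t$-derivatives are expressed by its $z$-derivatives, so the bounds in (a) justify differentiating under the integral. Next, by Fourier inversion and dominated convergence,
\[
2^m\int_\Hb\Gamma_\kappa\,dy=\pi^{-m}\int_{\C^m}G(\kappa M,z)\,dz\longrightarrow\pi^{-m}\int_{\C^m}e^{-|z|^2}dz\cdot\Id=\Id.
\]

(c) Now let $A=M+s\cL$. Then
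\[
\kappa^{-n}\Tr\Gamma_\kappa(0)=\frac1{2(2\pi)^n}\int_\R\kappa^{-m}\Tr G(\kappa A,0)\,ds.
\]
By \eqref{e-Y} there is $s_0>0$ such that $\delta(A)\geqslant c|s|/2$ for $|s|>s_0$. Such $s$ do not contribute to $I^q$, so $I^q\leqslant C$. By \eqref{e-G}, they contribute at most $C\int(1+|s|)^me^{-c\kappa|s|/2}ds=O(1/\kappa)$ to the integral above. For $|s|\leqslant s_0$ we use \eqref{e-eig} and $0\leqslant\tau(\kappa a)/\kappa-a^+\leqslant1/\kappa$ to get
\[
\kappa^{-m}\Tr G(\kappa A,0)=\sum_{|J|=q}\ \prod_{j\in J}a_j^-\prod_{j\notin J}a_j^++O(1/\kappa).
\]
The sum equals $|\det A|$ if $A$ has $q$ negative and $m-q$ positive eigenvalues, and it is zero otherwise.
\end{proof}

\section{The estimate of the heat kernel function}\label{s-heat}

Throughout this section $Y(q)$ holds, and we write $\Box$ for $\Box^{(q)}_{b,k}$.

\subsection{Local coordinates}
Cover $X$ by finitely many compact sets, each lying in a chart which carries a CR frame $\mathbf s$ of $L$ and an orthonormal frame $U_1,\ldots,U_m$ of $T^{1,0}X$. For $p$ in one of these sets put
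\[
M_{jl}=M^\phi_p(U_l,\ol U_j),\qquad\cL_{jl}=\cL_p(U_l,\ol U_j).
\]
These pairs $(M,\cL)$ form a compact set as in \S\ref{s-model}. We identify the coframe dual to $(\ol U_j)$ with $(d\ol z_j)$. The symbols $O_1$ and $O_2$ stand for smooth functions of $x=(z,\theta)$, independent of $k$, which are $O(|x|)$ and $O(|z|^2+|\theta|)$ respectively.

\begin{lem}\label{l-coord}
For each $p$ there are coordinates $x=(z,\theta)$ centred at $p$, ranging over a fixed ball $D\subset\Hb$ about $0$, and a unit frame of $L$, in which $dv_X=\varrho\,dx$ with $\varrho(0)=2^m$ and
\begin{gather*}
\db_{b,k}=\sum_jd\ol z_j\wedge(\ol U_j+k\gamma_j)+Q,\qquad
\db^{\,*}_{b,k}=\sum_j(d\ol z_j\wedge)^*(-U_j+k\ol\gamma_j)+Q',\\
\ol U_j=\pr_{\ol z_j}+\big(i(\cL z)_j+O_2\big)\pr_\theta+\sum_l\big(O_1\pr_{z_l}+O_1\pr_{\ol z_l}\big),\qquad
\gamma_j=\tfrac12(Mz)_j+O_2.
\end{gather*}
Here $Q,Q'$ are matrix functions independent of $k$. The functions $\varrho,Q,Q',O_1,O_2$ and each of their derivatives are bounded on $D$ uniformly in $p$.
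\end{lem}

\begin{proof}
After an affine change of coordinates, $p=0$, $U_j(p)=\pr_{z_j}$, $\omega_0(p)=d\theta$, and $\pr_\theta$ is a unit vector orthogonal to the $U_j$ at $p$. Then $\varrho(0)=2^m$. For any $1$-form $\alpha=\sum\alpha_jdx_j$, written in real coordinates, Taylor's formula reads
\begin{equation}\label{e-taylor}
\alpha=df_\alpha+\tfrac12(d\alpha)_p(x,\cdot\,)+O(|x|^2),\qquad
f_\alpha=\sum_j\alpha_j(0)x_j+\tfrac12\sum_{j,l}\pr_l\alpha_j(0)x_jx_l.
\end{equation}
Take $f_{\omega_0}=\theta+O(|x|^2)$ as the new coordinate $\theta$. This changes $x$ by $O(|x|^2)$, so it preserves the normalizations at $p$ and the first formula in \eqref{e-taylor}. Since $f_\gamma$ is imaginary, $e^{\phi/2-f_\gamma}\mathbf s$ is a unit frame. In this frame the Leibniz rule gives the formula for $\db_{b,k}$, with $\gamma_j=(\gamma-df_\gamma)(\ol U_j)$. Integration by parts gives the formula for $\db^{\,*}_{b,k}$.

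On the involutive bundle $T^{0,1}X$ the form $\omega_0$ vanishes and $\gamma$ agrees with $\frac12d\phi$. Hence $d\omega_0(\ol U_l,\ol U_j)=d\gamma(\ol U_l,\ol U_j)=0$. Evaluate \eqref{e-taylor} on $\ol U_j=\pr_{\ol z_j}+O(|x|)$, for $\alpha=\omega_0$ and for $\alpha=\gamma$. By \eqref{e-levi} and \eqref{e-M} the result is
\[
0=\ol U_j\theta-i(\cL z)_j+O_2,\qquad\gamma_j=\tfrac12(Mz)_j+O_2,
\]
as required. The changes of coordinates and the functions $f_\gamma$ are polynomials of degree at most two. Their coefficients, and the inverses of the linear parts of the coordinate changes, are bounded uniformly in $p$. The inverse function theorem therefore gives a common ball $D$ and uniform bounds.
\end{proof}

\subsection{The approximate heat kernel}
Fix a real $\chi\in C^\infty_c(D)$ with $\chi(0)=1$. For $p\in X$ and a unit vector $v\in\Lambda^{0,q}T^*_pX\otimes L^k_p$ we use Lemma \ref{l-coord} to define smooth $L^k$-valued forms on $X$ by
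\[
h_t=\chi\,g_tv,\qquad r_t=(\pr_t+\Box)h_t,\qquad0<t\leqslant1.
\]

\begin{prop}\label{p-h}
There are $C_0,N\geqslant1$, independent of $p,v,k,t$, such that
\begin{equation}\label{e-h}
\|h_t\|_a+\sqrt t\,\|r_t\|_a\leqslant C_0(1+kt)^N\,t^{-n+n/a},\qquad a=1,2,\infty.
\end{equation}
For every smooth family $f_\sigma$, $0\leqslant\sigma\leqslant t$, of $L^k$-valued $(0,q)$-forms we have
\begin{equation}\label{e-duh}
(f_t\,|\,h_t)-\langle f_0(p),v\rangle=\int_0^t\Big[\big((\pr_\sigma-\Box)f_\sigma\,\big|\,h_\sigma\big)+(f_\sigma\,|\,r_\sigma)\Big]d\sigma.
\end{equation}
\end{prop}

\begin{proof}
Call a function of $y\in F_t^{-1}(D)$, depending on $p,k,t$, \emph{tame} if it and each of its derivatives are bounded by polynomials in $|y|$ and $kt$ which do not depend on $p,k,t$. Differential operators with tame coefficients form an algebra, whose elements we also call tame. Let $w$ be a function on $D$ with uniformly bounded derivatives of all orders $\geqslant0$. By the chain rule,
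\begin{itemize}
\item $w\circ F_t$ is tame;
\item $t^{-1/2}\,w\circ F_t$ is tame if $w=O_1$;
\item $t^{-1}\,w\circ F_t$ is tame if $w=O_2$, since then $\pr_zw$ and $\pr_{\ol z}w$ are $O_1$.
\end{itemize}

For an operator $P$ on $D$ define $P_{(t)}$ by $P_{(t)}(f\circ F_t)=(Pf)\circ F_t$. This composes the coefficients with $F_t$, multiplies $\pr_z,\pr_{\ol z}$ by $t^{-1/2}$ and multiplies $\pr_\theta$ by $t^{-1}$. Thus $t(\Box_{\Hb,k})_{(t)}=\Box_{\Hb,kt}$. Writing $k=t^{-1}\cdot kt$, we read off from Lemma \ref{l-coord} that
\[
\sqrt t\,(\db_{b,k})_{(t)}-\db_{\Hb,kt},\qquad
\sqrt t\,(\db^{\,*}_{b,k})_{(t)}-\db^{\,*}_{\Hb,kt},\qquad
\chi\circ F_t-1
\]
are all of the form $\sqrt t\times(\text{tame})$. Since $\db_{\Hb,kt}$ and its adjoint are tame, it follows that
\[
t\,(\Box\circ\chi-\chi\,\Box_{\Hb,k})_{(t)}=\sqrt t\,R
\]
with $R$ tame of order at most two. By Proposition \ref{p-model}(b), $r_t=(\Box\circ\chi-\chi\,\Box_{\Hb,k})g_tv$. Therefore
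\[
h_t\circ F_t=t^{-n}(\chi\circ F_t)\,\Gamma_{kt}v,\qquad\sqrt t\;r_t\circ F_t=t^{-n}R\,\Gamma_{kt}v.
\]
By Proposition \ref{p-model}(a) both are bounded by $C(1+kt)^Nt^{-n}(1+|y|)^{-2n}$ for some $C$ and $N$. As $\dim\Hb=2n-1$ and $F_t$ has Jacobian $t^n$, this proves \eqref{e-h}.

The integrand in \eqref{e-duh} is $\frac d{d\sigma}(f_\sigma\,|\,h_\sigma)$, because $\Box$ is symmetric, and it is integrable by \eqref{e-h} with $a=1$. Finally, let $\sigma\to0$ with $k$ fixed. Then $(\chi\varrho f_\sigma)(F_\sigma y)=2^mf_0(p)+O(\sqrt\sigma\,(1+|y|))$, so Proposition \ref{p-model}(a),(b) gives
\[
(f_\sigma\,|\,h_\sigma)=\int_\Hb\big\langle(\chi\varrho f_\sigma)(F_\sigma y),\Gamma_{k\sigma}(y)v\big\rangle\,dy\longrightarrow\langle f_0(p),v\rangle.\qedhere
\]
\end{proof}

\subsection{The absorption argument}

\begin{proof}[Proof of Theorem \ref{t-heat}]
Let $\eps=1/(6N+2)$ and $1\leqslant\kappa\leqslant k^\eps$. Put
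\[
T=\frac\kappa{2k}\leqslant\frac12,\qquad B=C_0(1+\kappa)^N\geqslant1,\qquad\eta=2^nB\sqrt T.
\]
Then $B^2\eta\leqslant C\kappa^{3N+1/2}k^{-1/2}\leqslant Ck^{-\eps/2}$. Choose $k_0$ so that $B^2\eta\leqslant\frac12$ for $k\geqslant k_0$, and fix such a $k$. For times up to $2T$, the factor $C_0(1+kt)^N$ in \eqref{e-h} is at most $B$. We apply \eqref{e-duh} twice.

\smallskip\noindent
\emph{Step 1: $h_T$ is close to the heat kernel in $L^2$.}
Fix $\ell\in\N$, and let $P$ be the orthogonal projection onto the span $E$ of $u_1,\ldots,u_\ell$. Put
\[
\rho_t=\sum_{j\leqslant\ell}e^{-t\lambda_j}\langle v,u_j(p)\rangle\,u_j,\qquad
S=\sup\big\{t^{n/2}\|\rho_t\|_2:\ p\in X,\ |v|=1,\ 0<t\leqslant T\big\}.
\]
The number $S$ is finite, because only finitely many smooth forms are involved. For $u\in E$ and $0<t\leqslant T$ we have $\langle(e^{-t\Box}u)(p),v\rangle=(u\,|\,\rho_t)$, and hence
\begin{equation}\label{e-S}
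\|e^{-t\Box}u\|_\infty\leqslant St^{-n/2}\|u\|_2.
\end{equation}
Let $u\in E$ with $\|u\|_2=1$. Formula \eqref{e-duh} with $f_\sigma=e^{-(t-\sigma)\Box}u$ becomes
\[
(u\,|\,h_t-\rho_t)=\int_0^t\big(e^{-(t-\sigma)\Box}u\,\big|\,r_\sigma\big)\,d\sigma.
\]
For $\sigma\leqslant t/2$ we use \eqref{e-S} and $\|r_\sigma\|_1\leqslant B\sigma^{-1/2}$. For $\sigma\geqslant t/2$ we use $\|e^{-(t-\sigma)\Box}u\|_2\leqslant1$ and $\|r_\sigma\|_2\leqslant B(t/2)^{-(n+1)/2}$. The integral is thus at most $(2S+1)B(t/2)^{(1-n)/2}$ in modulus. Taking the supremum over $u$ gives
\begin{equation}\label{e-abs}
t^{n/2}\|Ph_t-\rho_t\|_2\leqslant\eta\,(S+1).
\end{equation}
Since $t^{n/2}\|Ph_t\|_2\leqslant B$ and $\eta\leqslant\frac12$, we obtain $S\leqslant B+\frac12(S+1)$. As $S$ is finite, this yields $S+1\leqslant4B$, a bound independent of $\ell$. Inserting it in \eqref{e-abs}, we find
\[
T^n\,\big|\,\|\rho_T\|_2^2-\|Ph_T\|_2^2\,\big|\leqslant4B\eta\cdot5B\leqslant10.
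\]
Now let $\ell\to\infty$. The result is
\begin{equation}\label{e-step1}
\Big|\sum_je^{-2T\lambda_j}|\langle u_j(p),v\rangle|^2-\|h_T\|_2^2\Big|\leqslant10\,T^{-n}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the norm of $h_T$.}
Apply \eqref{e-duh} with $t=T$ and $f_\sigma=h_{2T-\sigma}$, so that $(\pr_\sigma-\Box)f_\sigma=-r_{2T-\sigma}$. By \eqref{e-h},
\begin{equation}\label{e-step2}
\begin{split}
\big|\,\|h_T\|_2^2-\langle h_{2T}(p),v\rangle\big|
&\leqslant\int_0^T\big(\|r_{2T-\sigma}\|_\infty\|h_\sigma\|_1+\|h_{2T-\sigma}\|_\infty\|r_\sigma\|_1\big)\,d\sigma\\
&\leqslant3B^2T^{1/2-n}\leqslant T^{-n}.
\end{split}
\end{equation}

\smallskip
By definition, $h_{2T}(p)=(k/\kappa)^n\Gamma_\kappa(0)v$. Add \eqref{e-step1} and \eqref{e-step2}, sum over $v$ in an orthonormal basis of the fibre, and divide by $k^n$. This gives
\[
\Big|k^{-n}K^{(q)}_k\Big(\frac\kappa k,p\Big)-\kappa^{-n}\Tr\Gamma_\kappa(0)\Big|\leqslant C\kappa^{-n}.
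\]
Proposition \ref{p-model}(c) completes the proof.
\end{proof}

Any CR frame near a given point $x$ may be included in the covering chosen above. So for every frame $I^q(x)=\lim_{\kappa\to\infty}\limsup_{k\to\infty}k^{-n}K^{(q)}_k(\kappa/k,x)$, and $I^q$ does not depend on the frame.

\section{Szeg\"o kernel asymptotics and Morse inequalities}\label{s-morse}

For $\lambda,\nu\geqslant0$ and $\kappa\geqslant1$ we have
\[
e^{-\kappa\lambda/k}-e^{-(\kappa-1)\nu}e^{-\lambda/k}\ \leqslant\ \mathbf 1_{[0,k\nu]}(\lambda)\ \leqslant\ e^{\kappa\nu}e^{-\kappa\lambda/k}.
\]
Suppose that $Y(q)$ holds. Put $\lambda=\lambda_j$, multiply by $k^{-n}|u_j(x)|^2$ and sum over $j$. By Theorem \ref{t-heat}, for $x\in X$, $k\geqslant k_0$ and $1\leqslant\kappa\leqslant k^\eps$,
\begin{equation}\label{e-two}
I^q(x)-\frac C\kappa-Ce^{-(\kappa-1)\nu}\ \leqslant\ k^{-n}\pit^{(q)}_{k,\leqslant k\nu}(x)\ \leqslant\ e^{\kappa\nu}\Big(I^q(x)+\frac C\kappa\Big).
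\end{equation}
Each $\pit^{(q)}_{k,\leqslant\lambda}$ is continuous on $X$, so the finitely many $k<k_0$ affect only the constants below.

\begin{proof}[Proof of Theorem \ref{t-1}]
Take $\nu=0$ and $\kappa=k^\eps$ in \eqref{e-two}, and recall that $I^q$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2}]
Take $\nu=\nu_k$ in \eqref{e-two}. The choice $\kappa=1$ gives the uniform bound. Next choose $\kappa=k^\eps$ on the left and $\kappa=\min(k^\eps,\nu_k^{-1/2})$ on the right. For large $k$ we get
\begin{equation}\label{e-rate}
\sup_X\big|k^{-n}\pit^{(q)}_{k,\leqslant k\nu_k}-I^q\big|\leqslant C\big(k^{-\eps}+\nu_k^{1/2}+e^{-k^\eps\nu_k}\big).
\end{equation}
The right side tends to $0$ if $k^{-\eps}/\nu_k\to0$. In particular $I^q$ is continuous. Integration over $X$ gives the formula for the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-3}]
Inequality \eqref{e-weak} follows by integrating Theorem \ref{t-1}. For \eqref{e-strong} we use the usual linear algebra argument \cite{De85}. Let $\mathcal J=\{0,\ldots,q\}$, and let $E^j_\lambda$ be the eigenspace of $\Box^{(j)}_{b,k}$ for $\lambda>0$. Both $\db_{b,k}$ and $\db^{\,*}_{b,k}$ commute with the Kohn Laplacian, and a $\db_{b,k}$-closed $u\in E^j_\lambda$ equals $\db_{b,k}(\lambda^{-1}\db^{\,*}_{b,k}u)$. So the sequence
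\[
0\longrightarrow E^0_\lambda\longrightarrow E^1_\lambda\longrightarrow\cdots\longrightarrow E^q_\lambda
\]
is exact, and $\sum_{j\in\mathcal J}(-1)^{q-j}\dim E^j_\lambda\geqslant0$, this sum being the dimension of the last cokernel. For $\mathcal J=\{q,\ldots,n-1\}$ the same inequality follows from the sequence $0\to E^{n-1}_\lambda\to\cdots\to E^q_\lambda$ given by $\db^{\,*}_{b,k}$. Summing over $0<\lambda\leqslant k\nu_k$ and adding the harmonic forms, we obtain in both cases
\[
\sum_{j\in\mathcal J}(-1)^{q-j}\dim H^j_b(X,L^k)\leqslant\sum_{j\in\mathcal J}(-1)^{q-j}\int_X\pit^{(j)}_{k,\leqslant k\nu_k}\,dv_X.
\]
Let $\eps$ be the smallest of the exponents given by Theorem \ref{t-heat} in the degrees $j\in\mathcal J$, and take $\nu_k=k^{-\eps/2}$. Then \eqref{e-rate} yields \eqref{e-strong} with $\eps'=\eps/4$.
\end{proof}

\end{document}
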